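\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}

\centerline{\Large\bf Median graphs, excluded minors, and products of trees}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{footnotesize}\noindent{\bf Abstract.}
Bandelt, Chepoi, and Eppstein proved that every squaregraph embeds isometrically into a Cartesian product of five trees. We extend this to every proper minor-closed class: a median graph without a $K_t$ minor embeds into a product of trees whose number depends only on $t$, and five trees suffice for all planar median graphs. The proof identifies what a cube-free median graph must contain if it needs many trees: a vertex link of large chromatic number, or the product of a long path with a large star or with a large subdivided binary tree. None of the three can be omitted. We also show that a cube-free median graph whose links are $k$-colorable and have no 5-cycles embeds into a product of $k+2$ trees. This is within two of the optimum for every such graph. It removes the degree hypothesis from a theorem of Chepoi and Hagen and, for maximum degree $\Delta$, lowers their bound of order $\Delta^{26}$ to $\sqrt{2\Delta}+3$.
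\end{footnotesize}

\section{Avant-propos}

A \emph{median graph} is a connected graph in which, for any three vertices, exactly one vertex lies on shortest paths between all three pairs. Its \emph{tree dimension} $\tau(G)$ is the least number of trees whose Cartesian product contains $G$ isometrically. Among the median graphs are the \emph{squaregraphs}, the plane graphs with quadrilateral inner faces and no inner vertex of degree below four.

The main result of Bandelt, Chepoi, and Eppstein \cite[Theorems 3 and 4]{BCE} is that $\tau(G)\le5$ for squaregraphs, and more generally for all median graphs without an induced cube, $K_2\Box K_{1,3}$, or suspended cogwheel. (An \emph{$m$-cogwheel} consists of $m\ge4$ squares arranged cyclically around a hub; it is \emph{suspended} by adding a pendant edge at the hub.) If the 4-cogwheel is excluded too, three trees are enough. The number five comes from Kostochka's theorem on triangle-free circle graphs \cite{Ko}, and it is sharp by an example of Ageev \cite{Ag}. What can be improved is therefore the class of graphs.

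Later work has concentrated on median graphs of bounded degree $\Delta$. Haglund \cite{Ha} showed that $\tau$ is finite for those that are Gromov hyperbolic. Chepoi and Hagen \cite{CH} found a five-dimensional one with infinite $\tau$, and stated a bound of order $\Delta^{26}$ for the cube-free ones. In its corrected form \cite{CH2}, which we quote from \cite{DP}, their embedding theorem assumes that there is no 5-cogwheel. Indeed, Davies and Petyt \cite{DP} recently constructed a cube-free median graph of maximum degree five with infinite $\tau$. They also bounded $\tau$ when the associated cube complex embeds in $\mathbb R^3$ and its crossing graph excludes an induced Burling graph.

We prove three embedding theorems, none of which restricts the degrees. The main one, Theorem~\ref{thm:minor}, bounds $\tau$ for median graphs excluding any fixed minor. It rests on Theorem~\ref{thm:strips}, which exhibits subgraphs that are unavoidable in cube-free median graphs of large tree dimension. Theorem~\ref{thm:pent} determines $\tau$ up to an additive error of two for all cube-free median graphs without 5-cogwheels.

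Section~\ref{sec:order} sets up the language of ordered splits and states a coloring result valid in all dimensions. Sections~\ref{sec:pent}, \ref{sec:strips}, and~\ref{sec:minor} present the three theorems with their consequences. The proofs follow in Sections~\ref{pf:order}--\ref{pf:minor}, and the last section lists what remains open.

\section{From median graphs to ordered split systems}
\label{sec:order}

By a \emph{split} of a median graph $G$ we mean a partition of its vertex set into two nonempty convex sets, called \emph{halfspaces}. Every edge is cut by exactly one split. Two splits \emph{cross} (are incompatible) if all four intersections of their halfspaces are nonempty, or equivalently if they cut a common 4-cycle. Crossing defines the graph $\Inc(G)$ on the splits. It is triangle-free exactly when $G$ is cube-free, and
$$\tau(G)=\chi(\Inc(G));$$
see \cite{BV,BCE,DP}. The \emph{link} $\Lk(x)$ of a vertex $x$ is the subgraph of $\Inc(G)$ induced by the splits of the edges at $x$. Two of these splits cross precisely when the two edges lie on a 4-cycle. Let $\lambda(G)$ be the supremum of the chromatic numbers of the links, so that $\lambda(G)\le\tau(G)$. We write $P_n$ for the path with $n$ edges.

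Finite sets in median graphs have finite convex hulls, and the hypotheses of our embedding results pass to convex subgraphs. By the de Bruijn--Erd\H os theorem \cite{BE}, it is enough to prove these results for finite graphs.

So let $G$ be finite, and fix a vertex $o$ as origin. For a split $H$, let $H^+$ be its halfspace avoiding $o$. Put $H<K$ if $K^+\subsetneq H^+$, and call $H,K$ \emph{consistent} if $H^+\cap K^+\ne\emptyset$. Two splits then cross if and only if they are consistent and incomparable. We identify a vertex $x$ with the set of splits $H$ such that $x\in H^+$. By Barth\'elemy and Constantin \cite{BC}, the vertices are then exactly the down-sets of pairwise consistent splits, and the distance between two vertices is the size of their symmetric difference. In particular, a down-set contained in a vertex is a vertex. The link of $x$ consists of the maximal members of $x$, which pairwise cross, and of the splits $H\notin x$ for which $x\cup\{H\}$ is a vertex.

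Each split $H$ gives the two vertices
$$D(H)=\{E:E<H\}\qquad\text{and}\qquad D[H]=D(H)\cup\{H\}.$$
We call $D(H)$ the \emph{base} of $H$, and its maximal members the \emph{predecessors} of $H$. Splits $H,K$ are consistent exactly when $D[H]\cup D[K]$ is a vertex. Three immediate consequences will be used throughout.
\begin{itemize}
\item[(A)] If $x$, $y$, and $x\cup y$ are vertices, then every member of $x\setminus y$ crosses every member of $y\setminus x$.
\item[(B)] If $H$ crosses $K$ and $E<H$, then $E<K$ or $E$ crosses $K$.
\item[(C)] If $W_1,\dots,W_m$ are disjoint up-sets of a vertex, then $G$ has an isometric subgraph $P_{|W_1|}\Box\cdots\Box P_{|W_m|}$.
\end{itemize}
For (C), delete the members of each $W_i$ one at a time, larger ones first, independently for different $i$.

The correspondence of \cite{BC} also works backwards. Take a finite ordered set and declare some incomparable pairs to cross. If (B) holds, and incomparable elements with a common upper bound always cross, then these data are the ordered splits of a median graph.

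For crossing splits put $\delta(H,K)=|D(H)\setminus D(K)|$. The next result disposes of all crossings for which one of the two values of $\delta$ is small.

\begin{proposition}\label{prop:short}
For all positive integers $k,n,s$ there is a number $N_0(k,n,s)$ with the following property. Let $G$ be a finite median graph with $\lambda(G)\le k$ and no subgraph $K_{1,n}\Box P_n$. Then its splits can be colored with $N_0(k,n,s)$ colors so that crossing splits $H,K$ of equal color satisfy $\delta(H,K)\ge s$ and $\delta(K,H)\ge s$.
\end{proposition}

Taking $s=n$ and applying (C) to $D[H]\cup D[K]$ gives a first embedding result. It contains Haglund's theorem, since a hyperbolic graph has no large isometric grids.

\begin{corollary}
A median graph $G$ with $\lambda(G)\le k$, no subgraph $K_{1,n}\Box P_n$, and no isometric subgraph $P_n\Box P_n$ satisfies $\tau(G)\le N_0(k,n,n)$.
\end{corollary}

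\section{Excluding one cogwheel}
\label{sec:pent}

An $m$-cogwheel with hub $x$ amounts to an $m$-cycle in $\Lk(x)$. A cube-free median graph without odd cogwheels embeds into a product of two trees \cite{BCE2}. It turns out that excluding just the smallest odd cogwheel makes the tree dimension an almost local parameter.

\begin{theorem}\label{thm:pent}
Every cube-free median graph $G$ without a 5-cogwheel satisfies
$$\lambda(G)\le\tau(G)\le\lambda(G)+2.$$
If every edge of a cube-free median graph $G$ lies on at most $d$ four-cycles, and $G$ has no 5-cogwheel or has no 4-cogwheel, then $\tau(G)\le d+1$.
\end{theorem}

Squaregraphs have $d=2$. So we recover the three-tree statement of \cite{BCE} and obtain a new one: a squaregraph without inner vertices of degree five embeds into a product of three trees. The 7-cogwheel shows that three are needed.

Chepoi and Hagen color the larger \emph{contact graph}, in which two splits are adjacent when they belong to a common link. Our argument covers this graph too. Let $g(\Delta)$ be the largest chromatic number of a graph on $\Delta$ vertices without 3-cycles and 5-cycles.

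\begin{corollary}\label{cor:degree}
For $\Delta\ge2$, the largest tree dimension of a cube-free median graph with degrees at most $\Delta$ and no 5-cogwheel lies between $g(\Delta)$ and $g(\Delta)+2\le\sqrt{2\Delta}+3$. The contact graph of any such graph is $\Delta(g(\Delta)+2)$-colorable.
\end{corollary}

\section{Obstructions in cube-free median graphs}
\label{sec:strips}

Once 5-cogwheels are allowed, the links no longer control $\tau$, as \cite{DP} shows. Control is regained by excluding two kinds of products. Let $B_n$ be the complete binary tree with $2^n$ leaves.

\begin{theorem}\label{thm:strips}
For all positive integers $k,n$ there is a number $N(k,n)$ such that every cube-free median graph $G$ with $\tau(G)>N(k,n)$ has at least one of the following:
\begin{itemize}
\item[(i)] a link that is not $k$-colorable;
\item[(ii)] a subgraph $K_{1,n}\Box P_n$;
\item[(iii)] a subgraph $T\Box P_n$, where $T$ is a subdivision of $B_n$.
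\end{itemize}
\end{theorem}

In particular, every cube-free median graph of bounded degree and infinite tree dimension has subgraphs of type (iii) for all $n$.

In a cube-free median graph, the edges cut by a split $H$ span a \emph{zone} $K_2\Box T_H$, where $T_H$ is a tree. The edges of this \emph{zone tree} correspond to the splits crossing $H$, and when $T_H$ is rooted at $D(H)$, their tree order is $<$. If $K_2\Box T$ is a subgraph of $G$ for a tree $T$, then $T$ is a subtree of a zone tree.

Outcome (i) cannot be dropped. The \emph{simplex graph} of a triangle-free graph $\Gamma$ has the cliques of $\Gamma$, including the empty one, as vertices. Its incompatibility graph is $\Gamma$ \cite{BV}, while all its zone trees are stars. The next proposition shows that (ii) and (iii) cannot be dropped either.

\begin{proposition}\label{prop:examples}
The tree dimension is unbounded on each of the following classes of finite cube-free median graphs:
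\begin{itemize}
\item[(a)] those with $\lambda\le3$ in which no zone tree contains a subdivision of $B_3$;
\item[(b)] those in which all zone trees have maximum degree at most three (and hence $\lambda\le4$).
\end{itemize}
\end{proposition}

The necessity of (iii) already follows from \cite{DP}. We include the variant (b) because the next corollary requires that particular bound on the zone trees. In the five-tree theorem all zone trees are paths, and we can now say exactly how far this condition may be relaxed.

\begin{corollary}\label{cor:zones}
For a class $\mathcal T$ of finite trees closed under taking topological minors that are trees, the following are equivalent:
\begin{itemize}
\item[(i)] $\tau$ is bounded on the finite cube-free median graphs with all zone trees in $\mathcal T$;
\item[(ii)] $\mathcal T$ omits some star and some complete binary tree.
\end{itemize}
\end{corollary}

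\section{Embedding median graphs with an excluded minor}
\label{sec:minor}

Planar median graphs already go well beyond squaregraphs: they include $C_4\Box P_n$, and $K_2\Box T$ for every tree $T$. Our main result allows cubes, arbitrary zones, and arbitrary degrees.

\begin{theorem}\label{thm:minor}
For every $t$ there is a number $f(t)$ such that every finite or infinite median graph without a $K_t$ minor embeds isometrically into a Cartesian product of at most $f(t)$ trees. For planar median graphs five trees suffice, and this is best possible.
\end{theorem}

Since the $m$-cube has tree dimension $m$, it follows that $\tau$ is bounded on the median graphs of a minor-closed class if and only if the class does not contain all finite graphs. This applies, for instance, to the graphs drawn on any fixed surface.

The planar statement is the easy part. It combines the five-tree theorem with the decomposition of planar median graphs along 4-cycles due to Seemann, Moulton, Stadler, and Hellmuth \cite{SMSH}. The general statement makes no use of circle graphs.

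\section{Proofs for Section~\ref{sec:order}}
\label{pf:order}

From now on $G$ is finite. A coloring \emph{distinguishes} two objects if it gives them different colors. We often superimpose several colorings, which multiplies the numbers of colors. We also use the fact that a graph having an orientation with out-degrees at most $d$ is $2d$-degenerate and hence $(2d+1)$-colorable.

For a set $W$ of splits, let $Y(W)$ be the subgraph of $G$ induced by the vertices that include $W$ as an up-set.

\begin{lemma}\label{lem:strip}
$G$ has a subgraph $Y(W)\Box P_{|W|}$.
\end{lemma}

\begin{proof}
List $W$ so that larger members come first. Send $(y,j)$ to the vertex obtained from $y$ by deleting the first $j$ members of $W$. This map is injective and preserves adjacency.
\end{proof}

In the rest of this section, $G,k,n,s$ are as in Proposition~\ref{prop:short}. Call a split $H\notin x$ an \emph{$s$-satellite} of the vertex $x$ if
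$$x\cup D[H]\text{ is a vertex},\qquad |D(H)\setminus x|\le s,\qquad |x\setminus D(H)|\ge n.$$

\begin{lemma}\label{lem:sat}
Every vertex $x$ has at most $k^nn^{s+1}$ $s$-satellites.
\end{lemma}

\begin{proof}
The maximal members of a vertex form a clique in its link, so there are at most $k$ of them. Hence $x$ has at most $k^n$ up-sets of size $n$.

Let $H$ be an $s$-satellite and $y=x\cup D[H]$. The set $x\setminus D(H)=y\setminus D[H]$ is an up-set of $y$, so it includes an up-set $W$ of $y$ of size $n$. Add the members of $D[H]\setminus x$ to $x$ one at a time, smaller ones first. This gives a path in $Y(W)$ of length at most $s+1$ which starts at $x$ and whose last edge determines $H$. By Lemma~\ref{lem:strip}, the degrees in $Y(W)$ are less than $n$. So for each $W$ there are at most $n^{s+1}$ such paths.
\end{proof}

Call distinct vertices $x,y$ \emph{twins} if $x\cup y$ is a vertex, $|x|=|y|$, and $|x\setminus y|\le s$. The next proof uses the bit-comparison device of Cole and Vishkin \cite{CV}.

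\begin{lemma}\label{lem:twins}
There is a coloring $\psi$ of the vertices that distinguishes all twins, with a number of colors depending only on $k$ and $s$.
\end{lemma}

\begin{proof}
Fix a proper $k$-coloring of every link. At most $q=sk^s$ paths of length between $1$ and $s$ start at a given vertex $x$ and delete a split at each step. Number them, and let $z_i(x)$ be the end of the $i$th. Choose $b$ with $(sk+1)^q(2b+1)^{q^2}\le2^b$.

We define a binary word $\psi(x)$ of length $b$ by induction on $|x|$, assuming that twins of smaller size have been distinguished. The \emph{record} of $x$ has the following entries.
\begin{itemize}
\item For $i\le q$: the length of the $i$th path, and the color in $\Lk(z_i(x))$ of the split of its last edge.
\item For $i,j\le q$ such that $z_i(x),z_j(x)$ are distinct and of equal size, hence twins: the first position at which $\psi(z_i(x))$ and $\psi(z_j(x))$ differ, and the bit of $\psi(z_i(x))$ there.
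\end{itemize}
Entries that do not apply are blank. There are at most $2^b$ possible records. Let $\psi(x)$ encode the record of $x$ under a fixed injection.

Suppose that twins $x,y$ have the same record. Write $x\cap y=z_i(x)=z_j(y)$. The recorded lengths give $|z_j(x)|=|z_j(y)|=|z_i(x)|$. If $z_i(x)\ne z_j(x)$, the entry $(i,j)$ specifies a position and a bit. Read for $x$, it says that $\psi(x\cap y)$ has this bit at that position. Read for $y$, it says that $\psi(x\cap y)$ has the opposite bit there. Therefore $z_j(x)=x\cap y=z_j(y)$. The last splits of the $j$th paths from $x$ and $y$ now lie in $x\setminus y$ and $y\setminus x$, respectively. They cross by (A), yet have the same color in $\Lk(x\cap y)$, a contradiction.
\end{proof}

\bigskip\noindent
{\bf Proof of Proposition~\ref{prop:short}:}
We may assume $s\ge n$. Let $H$ and $K$ cross. If $\delta(H,K)<s\le\delta(K,H)$, then $H$ is an $s$-satellite of $D(K)$. Orient such pairs from $K$ to $H$. By Lemma~\ref{lem:sat}, some coloring with $2k^nn^{s+1}+1$ colors distinguishes all of them.

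If both values of $\delta$ are less than $s$, then either $|D[H]|\not\equiv|D[K]|\pmod s$, or $D[H]$ and $D[K]$ are twins. So it remains to superimpose the colorings of $H$ by $|D[H]|\bmod s$ and by $\psi(D[H])$. \qed

\section{Proofs for Section~\ref{sec:pent}}

Say that a split $K$ \emph{follows} its predecessor $P$ if some split crosses both $K$ and $P$.

\begin{lemma}\label{lem:follow}
Let $G$ be cube-free without a 5-cogwheel. Then a split follows at most one predecessor, and two splits with the same base that follow the same predecessor do not cross.
\end{lemma}

\begin{proof}
Let $K$ have base $x$ and follow $P$; both $K$ and $P$ belong to $\Lk(x)$. We claim that they have a common neighbor in $\Lk(x)$. Let $E_0$ cross both, and choose a minimal member $E$ of $D[E_0]\setminus x$. It is below neither $K$ nor $P$, so it crosses both by (B). Moreover, $x\cup\{E\}$ is a down-set in the vertex $D[K]\cup D[E_0]$. Thus $E\in\Lk(x)$, as claimed.

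If $K$ followed two predecessors $P,Q$, then $\Lk(x)$ would contain a closed walk $K,E,P,Q,E',K$. If crossing splits $K,K'$ with base $x$ followed $P$, it would contain a closed walk $P,E,K,K',E',P$. In a triangle-free graph, a closed walk of length five is a 5-cycle, so both cases are impossible.
\end{proof}

\bigskip\noindent
{\bf Proof of Theorem~\ref{thm:pent}:}
Assume that there is no 5-cogwheel. We build a coloring $c$ by treating the vertices $x$ in order of size and coloring the splits with base $x$. First, each one that follows a predecessor receives the color of that predecessor. Then each remaining one is colored differently from all splits with base $x$ that it crosses.

A palette of $\lambda(G)+2$ colors is enough for this. Indeed, $x$ has at most two maximal members, so the first step uses at most two colors, and the remaining splits lie in $\Lk(x)$. A palette of $d+1$ colors is also enough, by greedy choice, since the degrees in $\Lk(x)$ are at most $d$.

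Suppose that $H,K$ cross and $c(H)=c(K)$, with $|D(H)|+|D(K)|$ minimum. If the bases differ, we may assume that a predecessor $P$ of $H$ is not in $D(K)$. By (B), $K$ crosses $P$. Hence $H$ follows $P$, and $P,K$ is a smaller counterexample. If the bases coincide, then by construction both $H$ and $K$ follow predecessors. By Lemma~\ref{lem:follow} these predecessors are distinct. They therefore cross, and form a smaller counterexample. So $c$ is a proper coloring of $\Inc(G)$.

Finally, assume instead that there is no 4-cogwheel $P_2\Box P_2$. By (C), the bases of crossing splits $H,K$ are then nested. If $D(H)\subseteq D(K)$, then $H\in\Lk(D(K))$. So when the splits are listed by the size of their bases, each crosses at most $d$ earlier ones, and $d+1$ colors suffice. \qed

\bigskip\noindent
{\bf Proof of Corollary~\ref{cor:degree}:}
Links have at most $\Delta$ vertices, so $\lambda(G)\le g(\Delta)$. The simplex graph of a graph attaining $g(\Delta)$ gives the lower bound. A triangle-free graph of chromatic number $m$ has a vertex of degree at least $m-1$, and deleting its neighbors lowers the chromatic number by at most one. By induction it has at least $\binom m2$ vertices, whence $g(\Delta)\le\sqrt{2\Delta}+1$.

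For the contact graph, list the splits by the size of their bases. Greedily choose a coloring $c'$ with $\Delta$ colors in which each $K$ differs from the earlier members of $\Lk(D(K))$. We show that $c$ or $c'$ distinguishes any two members $H,K$ of a link $\Lk(y)$.

If they cross, $c$ does. If $H<K$, then $H$ is maximal in $y\supseteq D(K)$, so it is a predecessor of $K$, and $c'$ does. There remains the case of inconsistent splits, where $H,K\notin y$ and both $y\cup\{H\}$ and $y\cup\{K\}$ are vertices. If the bases are nested, say $D(H)\subseteq D(K)$, then $H\in\Lk(D(K))$ and $c'$ applies again. Otherwise there are predecessors $P\notin D(K)$ of $H$ and $Q\notin D(H)$ of $K$. By (A), $Q$ crosses $H$ and $P$, and $P$ crosses $K$. So $H$ follows $P$ and $K$ follows $Q$, giving $c(H)=c(P)\ne c(Q)=c(K)$. \qed

\section{Proofs for Section~\ref{sec:strips}}

Until Theorem~\ref{thm:strips} is proved, $G$ is cube-free and has none of (i)--(iii). \emph{Bounded} means bounded in terms of $k$ and $n$. Let $c_0$ be the coloring of Proposition~\ref{prop:short} for $s=n$. A \emph{satellite} is an $n$-satellite, so every vertex has at most $\nu=k^nn^{n+1}$ satellites. Because $\Inc(G)$ is triangle-free, pairwise consistent splits that all cross one split form a chain.

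We begin with two facts on finite rooted forests. A node counts as its own ancestor and descendant. The (Horton--Strahler) \emph{rank} of a leaf is $0$. The rank of any other node is the largest rank of its children, increased by one if at least two children attain it. A child with the same rank as its parent is \emph{heavy}. A node has at most one heavy child, so the edges to heavy children form disjoint \emph{heavy paths}. A descendant of $u$ with the same rank as $u$ is reached from $u$ along a heavy path.

\begin{lemma}\label{lem:rank}
If $|W|=n$, then all ranks in a rooted tree contained in $Y(W)$ are less than $n$.
\end{lemma}

\begin{proof}
By induction, the descendants of a node of rank $r$ include a subdivision of $B_r$. Now apply Lemma~\ref{lem:strip} and the absence of (iii).
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $(X_i,X_i')$, $i\in I$, be pairs of disjoint subtrees of a finite rooted forest, and let each node lie in $X_i\cup X_i'$ for at most $q$ indices $i$. Then the nodes can be colored with $3^{4q+1}$ colors so that, for every $i$, no color occurs in both $X_i$ and $X_i'$.
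\end{lemma}

\begin{proof}
Of two intersecting subtrees, one contains the root of the other. Orienting from $i$ to $j$ when $X_j\cup X_j'$ contains the root of $X_i$ or of $X_i'$, we see that the intersection graph of the sets $X_i\cup X_i'$ has an orientation with out-degrees at most $2q$. Label the indices by a proper $(4q+1)$-coloring of this graph. For each label, a node lies in $X_i\cup X_i'$ for at most one $i$ with that label. Let its color record, for each label, whether it lies in such an $X_i$, in such an $X_i'$, or in neither.
\end{proof}

Next we arrange the splits in a forest and assign a \emph{level} $\ell$ to each. The levels play the part that distance layers play in \cite{Gy,CH}. A split without predecessors has level $0$ and no parent. Otherwise, let $i$ be the largest level among its one or two predecessors. If just one predecessor has level $i$, that predecessor is the \emph{parent}, and the split has level $i$. If two do, the split has level $i+1$ and no parent. Splits without a parent are \emph{founders}; they have depth $0$. The ancestor of $H$ at depth $j$ is written $H^{(j)}$.

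\begin{lemma}\label{lem:levels}
The forest of splits has the following properties.
\begin{itemize}
\item[(a)] The level is monotone with respect to $<$, and the members of $D[H]$ of level $\ell(H)$ are exactly the ancestors of $H$.
\item[(b)] The levels of crossing splits differ by at most one.
\item[(c)] If $H,K$ cross and have equal level, there is a least $j$ with $H^{(j)}\ne K^{(j)}$, called their \emph{fork}. Every ancestor of $H$ of depth at least $j$ crosses every ancestor of $K$ of depth at least $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity is clear. A member of $D(H)$ of level $\ell(H)$ is equal to or below a predecessor of that level, which must be the parent. Induction gives (a).

If $H,K$ cross and $\ell(K)\ge\ell(H)+2$, the two predecessors of $K^{(0)}$ have level $\ell(K)-1$ and so are not below $H$. They cross each other, and they cross $H$ by (B). This triangle proves (b).

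In (c), the fork exists because $H,K$ are incomparable. By (a), the ancestors in question lie in $D[H]\setminus D[K]$ and $D[K]\setminus D[H]$, so (A) applies.
\end{proof}

\begin{lemma}\label{lem:founders}
Boundedly many colors suffice to distinguish all crossing founders of equal level.
\end{lemma}

\begin{proof}
Founders of level $0$ have empty base, so $c_0$ works for them. A founder $K$ of level $i+1$ has two crossing predecessors of level $i$, with some fork $j$. Fix a linear ordering of all splits, and name the predecessors $p(K),q(K)$ so that $p(K)^{(j)}$ comes before $q(K)^{(j)}$.

Call $K$ \emph{deep} if $q(K)$ has depth at least $j+n-1$. In that case put $Z=q(K)^{(j+n-1)}$, and let $A(K)$ be the set of descendants of $p(K)^{(j)}$ that cross $Z$. By Lemma~\ref{lem:levels}(c), this is a subtree with root $p(K)^{(j)}$ containing $p(K)$.

We claim that all ranks in $A(K)$ are less than $n$. Let $W=\{Z^{(j)},\dots,Z^{(j+n-1)}\}$, and put $y_E=D[E]\cup D[Z]$ for $E\in A(K)$. By Lemma~\ref{lem:levels}(a), these are distinct vertices of $Y(W)$. If $E$ has parent $E'\in A(K)$, then $y_E=y_{E'}\cup\{E\}$: any further member of $y_E$ would have level less than $i$ and would cross both $E'$ and $Z$, forming a triangle. So $A(K)$ is isomorphic to a subgraph of $Y(W)$, and Lemma~\ref{lem:rank} proves the claim.

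Color $K$ by $c_0(K)$ and by whether it is deep. If it is, record also the rank of $p(K)$ in $A(K)$, and whether $p(K)$ has a heavy child in $A(K)$ that crosses $K$. It suffices to orient the crossing pairs of equal color with bounded out-degrees. Let $K,K'$ be such a pair, of level $i+1$.

\smallskip
\emph{Position of the predecessors.} The sets $U=D(K')\setminus D(K)$ and $V=D(K)\setminus D(K')$ have at least $n$ members each, by the choice of $c_0$. All members of $U$ cross $K$, so $U$ is a chain. Being a nonempty up-set of $D(K')$, it contains exactly one predecessor $P'$ of $K'$. The other predecessor $Q'$ lies in $D(K)$. Likewise, $V$ is a chain whose greatest member is a predecessor $Q$ of $K$, and the other predecessor $P$ of $K$ lies in $D(K')$. By (A), $P'$ crosses $Q$.

If $Q'\le P$, then $Q'=P$ by maximality of $Q'$ in $D(K')$, and $P,P',Q$ form a triangle. Since $Q'\in D(K)=D[P]\cup D[Q]$, we conclude that $Q'<Q$. Symmetrically, $P<P'$. Thus $Q'$ is an ancestor of $Q$, and $P$ is an ancestor of $P'$. The pairs $(P,Q)$, $(P',Q)$, and $(P',Q')$ therefore have the same fork $j$ and the same two ancestors at depth $j$. Interchanging $K$ and $K'$ interchanges these two ancestors, so we may choose the notation such that $P=p(K)$ and $P'=p(K')$. We then orient the pair from $K$ to $K'$.

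\smallskip
\emph{Counting the choices for $K'$.} The members of $V$ cross $K'$, so they have level $i$ by Lemma~\ref{lem:levels}(b). They are thus ancestors of $Q$ of greater depth than $Q'$. As $|V|\ge n$, the founder $K$ is deep. Hence $K'$ is deep as well, and $A(K)=A(K')$.

In this tree $P$ and $P'$ have equal rank, so $P'$ is reached from $P$ along a heavy path. The heavy child of $P$ belongs to $U$ and therefore crosses $K$. Since the colors agree, $P'$ has a heavy child crossing $K'$. This child cannot cross $Q$, because $Q$ crosses $K'$. By Lemma~\ref{lem:levels}(c), the splits crossing $Q$ form an initial segment of the heavy path from $P$, and we have just seen that $P'$ is its last member.

So $K$ determines $P'$, and with it the vertex $x=D[P']\cup D[Q]=D(K)\cup D(K')$. Now $D(K')\subseteq x$ and $x\setminus D(K')=V$, so $K'$ is a satellite of $x$. The out-degree of $K$ is therefore at most $\nu$.
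\end{proof}

The subtrees $J(H)$ in the next proof are a version of the imprints of \cite{CH}.

\begin{lemma}\label{lem:desc}
Let $Z$ be a split of depth $n-1$. Boundedly many colors suffice to distinguish all crossing descendants of $Z$.
\end{lemma}

\begin{proof}
Put $i=\ell(Z)$. Let $T$ consist of the vertices $y\supseteq D[Z]$ such that all members of $y\setminus D[Z]$ have level less than $i$. These members cross $Z$ and so form a chain. Hence $T$ is a tree in $G$ with root $D[Z]$, whose ancestor relation is inclusion. It lies in $Y(W)$, where $W$ is the set of the $n$ ancestors of $Z$. By Lemma~\ref{lem:rank}, its ranks are less than $n$.

For a descendant $H$ of $Z$, define
\begin{align*}
t(H)&=D[Z]\cup\{E\in D(H):\ell(E)<i\},\\
J(H)&=\{y\in T: y\supseteq t(H)\text{ and }y\cup D[H]\text{ is a vertex}\}.
\end{align*}
Then $J(H)$ is a subtree of $T$ with root $t(H)$, and $J(H')\subseteq J(H)$ for every descendant $H'$ of $H$. If two descendants $H,K$ of $Z$ cross, then
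\begin{equation}\label{eq:meet}
J(H)\cap J(K)=\{t(H)\cup t(K)\}.
\end{equation}
Indeed, $t(H)\cup t(K)$ is a down-set in the vertex $D[H]\cup D[K]$, so it belongs to both subtrees. Any other common vertex would contain an additional split of level less than $i$, and this split would cross both $H$ and $K$. Since $t(H)$ and $t(K)$ have a common descendant in $T$, one of them includes the other.

\smallskip
\emph{Reduction to a path of $T$.} If $J(H)$ contains a heavy child of $t(H)$, let $\gamma(H)$ be the maximal heavy path through $t(H)$. Otherwise let $\gamma(H)=\{t(H)\}$. Color $H$ by the rank of $t(H)$ and by which alternative holds.

Crossing splits $H,K$ of equal color have $\gamma(H)=\gamma(K)$. This is clear if $t(H)=t(K)$. If $t(H)\subsetneq t(K)$, the path between these vertices is heavy, and it lies in $J(H)$ by \eqref{eq:meet}. The first alternative then holds for $H$, hence for $K$, and the two heavy paths coincide.

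Fix a path $\gamma$ of either kind. Let $F_\gamma$ consist of the descendants $H$ of $Z$ such that $J(H)$ contains an edge of $\gamma$ or, if $\gamma$ is a single vertex, contains that vertex. This is a subtree of the forest of splits, with root $Z$. It is enough to color each $F_\gamma$ properly with boundedly many colors, since $H$ can then be given its color in $F_{\gamma(H)}$.

\smallskip
\emph{A counting statement.} For $H\in F_\gamma$, the path $J(H)\cap\gamma$ has at most two ends $e$. Call the vertices $e\cup D[H]$ the \emph{corners} of $H$. Let $H,K\in F_\gamma$ cross, with fork $j$. By the Helly property for subtrees, the vertex $e=t(H)\cup t(K)$ of \eqref{eq:meet} lies on $\gamma$. It is an end of $J(H)\cap\gamma$, because either $\gamma$ is a single vertex, or $J(H)\cap\gamma$ and $J(K)\cap\gamma$ are paths of positive length sharing only $e$.

Consider the corner $x=e\cup D[H]$. We have $K\notin x$, and $x\cup D[K]=D[H]\cup D[K]$ is a vertex. The set $D(K)\setminus x$ consists of the proper ancestors of $K$ of depth at least $j$, while $x\setminus D(K)$ contains all ancestors of $H$ of depth at least $j$. So $K$ is a satellite of $x$ whenever
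\begin{equation}\label{eq:depth}
\operatorname{depth}K\le j+n\le\operatorname{depth}H.
\end{equation}
Consequently, each $H\in F_\gamma$ crosses at most $2\nu$ splits $K\in F_\gamma$ satisfying \eqref{eq:depth}, where $j$ is the fork of the pair.

\smallskip
\emph{Coloring $F_\gamma$.} By the last statement, $4\nu+1$ colors distinguish the crossing pairs that satisfy \eqref{eq:depth} in one order or the other. If both depths are less than $j+n$, assume $t(H)\subseteq t(K)$. Then $\delta(H,K)=\operatorname{depth}H-j<n$, so $c_0$ distinguishes the pair.

There remain the pairs with both depths greater than $j+n$. Call a crossing pair $\{E,E'\}$ in $F_\gamma$ \emph{critical} if both depths exceed its fork by exactly $n$. For such a pair, let $X$ be the set of descendants of $E$ in $F_\gamma$ that cross $E'$, and define $X'$ symmetrically. By Lemma~\ref{lem:levels}(c), these are disjoint subtrees. If $H\in X$, then $H$ and $E'$ satisfy \eqref{eq:depth}, and $E$ is the ancestor of $H$ at the depth of $E'$. So each $H$ lies in $X\cup X'$ for at most $2\nu$ critical pairs, and Lemma~\ref{lem:pairs} applies. The resulting coloring distinguishes every remaining pair $H,K$, because $H\in X$ and $K\in X'$ for the critical pair $\{H^{(j+n)},K^{(j+n)}\}$.
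\end{proof}

\bigskip\noindent
{\bf Proof of Theorem~\ref{thm:strips}:}
Color a split $H$ by the following boundedly many data:
\begin{itemize}
\item the parity of $\ell(H)$;
\item the color of $H^{(0)}$ from Lemma~\ref{lem:founders};
\item the sequence of $c_0$-colors of its ancestors of depth less than $n$;
\item if $Z=H^{(n-1)}$ exists, the color of $H$ from Lemma~\ref{lem:desc}.
\end{itemize}
Let $H,K$ cross. By Lemma~\ref{lem:levels}(b), the first item distinguishes them unless their levels are equal. In that case let $j$ be their fork. The second item distinguishes them if $j=0$, and the fourth if $j\ge n$.

If $0<j<n$, then $H^{(j)}$ and $K^{(j)}$ are crossing children of one split $P$. Suppose there were splits $E\in D(H^{(j)})\setminus D(K^{(j)})$ and $E'\in D(K^{(j)})\setminus D(H^{(j)})$. Both would lie outside $D[P]$ and have smaller level than $P$, so both would cross $P$. They would also cross each other by (A), which is impossible. Hence one of the two values of $\delta$ for $H^{(j)},K^{(j)}$ is zero, and the third item distinguishes $H$ and $K$. Thus $\chi(\Inc(G))$ is bounded. \qed

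\bigskip\noindent
{\bf Proof of Proposition~\ref{prop:examples}:}
We specify the ordered splits and their crossings, as explained in Section~\ref{sec:order}.

(a) Take a chain $E_1<\dots<E_m$ and, for $0\le a<b\le m$, a split $M_{ab}$ with base $\{E_1,\dots,E_a\}$. Let $M_{ab}$ cross $E_{a+1},\dots,E_b$ and all $M_{bc}$. Bases are chains, and (B) is immediate. The $M_{ab}$ induce the shift graph of Erd\H os and Hajnal \cite{EH}, which is triangle-free with chromatic number at least $\log_2(m+1)$. No $E_i$ crosses both $M_{ab}$ and $M_{bc}$, so the median graph is cube-free.

The zone tree of $E_i$ is a star, and that of $M_{ab}$ is a path with pendant edges at its ends. Neither contains a subdivision of $B_3$. If a vertex contains some $M_{ab}$, this split crosses all other members of its link, so the link is a star. The link of $\{E_1,\dots,E_b\}$ maps homomorphically to a 5-cycle, with the (possibly empty) classes
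$$\{E_b\},\quad\{M_{ab}:a<b\},\quad\{M_{bc}:c>b\},\quad\{E_{b+1}\},\quad\{M_{ac}:a<b<c\}.$$
Hence $\lambda\le3$.

(b) We use the forcing argument that underlies Burling's graphs \cite{Bu}. List the nodes of $B_h$ in postorder as $w_1,\dots,w_m$. For binary words $\sigma$ of length at most $m$, define trees $R_\sigma$, starting with $R_\emptyset=B_h$. If $\sigma$ has length $i-1<m$, let $S_\sigma$ be the subtree of $R_\sigma$ formed by $w_i$ and its descendants. Put $R_{\sigma0}=R_\sigma$, and obtain $R_{\sigma1}$ from $R_\sigma$ by replacing $S_\sigma$ with one new leaf $L_\sigma$.

The splits are the $w_i$, the $L_\sigma$, and one further split $M_\sigma$ for each word $\sigma$. Order the $w_i$ as in $B_h$, with the root least, and the $M_\sigma$ by the prefix relation. Below $L_\sigma$ put the proper ancestors of $w_{|\sigma|+1}$ and all $M_\rho$ with $\rho$ a prefix of $\sigma$, including $\rho=\sigma$. Draw arcs from $M_\sigma$ to all nodes of $R_\sigma$, and from $L_\sigma$ to all nodes of $S_\sigma$. Two splits cross when an arc joins them.

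Crossing splits are incomparable, and the two chains forming the base of $L_\sigma$ cross each other. To check (B), take an arc from $H\in\{M_\sigma,L_\sigma\}$ to $K$. A split below $K$ is an ancestor of $K$ in $R_\sigma$, or some $M_\rho$ with $\rho$ a proper prefix of $\sigma$. In both cases it crosses $H$ or is below $H$. A split $w_i$ below $H$ is also below $K$. For a split $M_\rho$ below $H$, either $K\in R_\rho$ and $M_\rho$ crosses $K$, or $K$ was created later and $M_\rho<K$. So we have a median graph.

No two nodes of one $R_\sigma$ cross, because inserting $L_\rho$ removes $S_\rho$. Every arc leads to some $w_i$ or to a split with a shorter index, so there is no directed cycle. A triangle would thus have a source, whose two out-neighbors would be crossing nodes of one $R_\sigma$. Hence the graph is cube-free.

The out-neighbors of a split, if any, are ordered as a rooted binary tree. So are its in-neighbors: the least is $M_\emptyset$ for $w_i$ and $M_{\rho1}$ for $L_\rho$, and an in-neighbor $M_\sigma$ with $|\sigma|<m$ is covered by $M_{\sigma0}$ and by exactly one of $M_{\sigma1},L_\sigma$. No in-neighbor is comparable with an out-neighbor. All zone trees therefore have maximum degree at most three.

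Now fix a proper coloring of the splits, and choose a word letter by letter, the $i$th letter belonging to $w_i$. We claim the following for a node $w$ of height $r$, whatever the earlier letters are: the letters of its proper descendants can be chosen so that the new leaves under $w$ show at least $r$ colors. This is trivial for $r=0$. Otherwise let $u,v$ be the children of $w$, in this order. Apply the claim to $u$, obtaining a color set $C$, and choose the letter $0$ for $u$. Then apply it to $v$, obtaining $C'$. If $|C\cup C'|\ge r$, choose $0$ for $v$. If not, then $C=C'$ has size $r-1$, and we choose $1$ for $v$. The leaf so created crosses all the leaves it replaces, so its color is outside $C$. This proves the claim, and $\tau\ge h$. \qed

\bigskip\noindent
{\bf Proof of Corollary~\ref{cor:zones}:}
Suppose that $\mathcal T$ omits $K_{1,n}$ and $B_n$. If all zone trees of $G$ lie in $\mathcal T$, then the degrees in its links are less than $n$, and outcomes (ii) and (iii) of Theorem~\ref{thm:strips} are impossible. So $\tau(G)\le N(n,n)$. If $\mathcal T$ contains all stars, the simplex graphs of triangle-free graphs make $\tau$ unbounded. If it contains all $B_n$, then it contains all finite trees of maximum degree at most three, and Proposition~\ref{prop:examples}(b) applies. \qed

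\section{Proofs for Section~\ref{sec:minor}}
\label{pf:minor}

The first two lemmas reduce the problem to cube-free graphs.

\begin{lemma}\label{lem:triangle}
If three splits pairwise cross and all six values of $\delta$ among them are at least $2t$, then $G$ has a subgraph $P_t\Box P_t\Box K_2$.
\end{lemma}

\begin{proof}
Call the splits $H_1,H_2,H_3$ and put $x_i=D[H_i]$. For $\{i,j,l\}=\{1,2,3\}$ let
$$U_i=x_i\setminus(x_j\cup x_l),\qquad V_i=(x_j\cap x_l)\setminus x_i.$$
The $U_i$ are disjoint up-sets of the vertex $x_1\cup x_2\cup x_3$, and $H_i\in U_i$. If two of them have at least $t$ members, (C) finishes the proof. So assume $|U_1|,|U_2|<t$. Since $x_i\setminus x_j=U_i\cup V_j$ has at least $2t$ members, all three $V_j$ have at least $t$ members. They are disjoint up-sets of the vertex $(x_1\cap x_2)\cup(x_1\cap x_3)\cup(x_2\cap x_3)$, and (C) applies again.
\end{proof}

\begin{lemma}\label{lem:contract}
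For every set $\mathcal C$ of splits, $G$ has a median minor $G_{\mathcal C}$ such that $\Inc(G_{\mathcal C})$ is the subgraph of $\Inc(G)$ induced by $\mathcal C$.
\end{lemma}

\begin{proof}
This is the standard contraction of splits. Restricting order and crossing to $\mathcal C$ defines a median graph $G_{\mathcal C}$, whose vertices are the sets $x\cap\mathcal C$. The fibers of $x\mapsto x\cap\mathcal C$ are intersections of halfspaces and hence connected. A shortest path between the fibers of adjacent vertices has exactly one edge cut by a member of $\mathcal C$, and this edge joins the two fibers.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $G$ have no $K_t$ minor, where $t\ge3$. Then $\lambda(G)\le2^t$, and $G$ contains neither $P_t\Box P_t\Box K_2$ nor $T\Box P_t$ for a tree $T$ with at least $t$ leaves.
\end{lemma}

\begin{proof}
The neighbors of $x$, together with the vertices opposite to $x$ on 4-cycles, carry a subdivision of $\Lk(x)$. So links have no $K_t$ minor, and such graphs are $2^t$-colorable by a theorem of Wagner \cite{Wa}.

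In $P_t\Box P_t\Box K_2$, unite the $i$th row of one layer with the $i$th column of the other. These sets are disjoint, connected, and pairwise adjacent, giving a $K_t$ minor. The graph $T\Box P_t$ has the minor $K_{1,t}\Box P_t$. Contracting the copy of $P_t$ at each leaf gives a $K_{t,t}$ minor, and hence a $K_t$ minor.
\end{proof}

\bigskip\noindent
{\bf Proof of Theorem~\ref{thm:minor}:}
Let $G$ be finite without a $K_t$ minor, where we may assume $t\ge3$. By Lemma~\ref{lem:minor}, Proposition~\ref{prop:short} applies with $k=2^t$, $n=t$, and $s=2t$. By Lemmas~\ref{lem:triangle} and~\ref{lem:minor}, no color class $\mathcal C$ contains three pairwise crossing splits. So $G_{\mathcal C}$ is a cube-free median graph without a $K_t$ minor. Lemma~\ref{lem:minor} and Theorem~\ref{thm:strips}, applied to $G_{\mathcal C}$, show that $\mathcal C$ can be properly colored with $N(2^t,t)$ colors. Therefore
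$$\tau(G)\le f(t):=N_0(2^t,t,2t)\,N(2^t,t).$$

Now let $G$ be drawn on the sphere. We prove $\tau(G)\le5$ by induction on the number of vertices. Suppose that some 4-cycle $C$ has vertices on both sides, and let $G_1,G_2$ consist of $C$ together with either side. As $C$ is convex, $G_1$ and $G_2$ are convex, hence median, and every 4-cycle lies in one of them. A split cutting both $G_1$ and $G_2$ cuts $C$, because halfspaces are connected. So $\Inc(G)$ is obtained by gluing $\Inc(G_1)$ and $\Inc(G_2)$ along the edge formed by the two splits of $C$. Their 5-colorings can be matched on this edge.

Otherwise every 4-cycle bounds a face. If $G$ contains a cube, the six faces of the cube are faces of $G$, so $G$ is the cube and $\tau(G)=3$. Assume that $G$ is cube-free. An edge lies on at most two faces, which excludes $K_2\Box K_{1,3}$. The faces of a cogwheel surround its hub, which excludes suspended cogwheels. Thus $\tau(G)\le5$ by \cite[Theorem 4]{BCE}. Squaregraphs requiring five trees exist by \cite[Theorem 3]{BCE}. The infinite case of both statements follows as explained in Section~\ref{sec:order}. \qed

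\section{\'Epilogue}

Theorem~\ref{thm:strips} and the first part of Theorem~\ref{thm:minor} settle boundedness, but the numbers $N(k,n)$ and $f(t)$ that our proofs produce are very large. We do not know whether $f$ can be chosen polynomial. Nor do we know whether $\lambda(G)+2$ is attained in Theorem~\ref{thm:pent}. Finally, the passage to higher dimensions in Section~\ref{pf:minor} uses the fact that excluding a minor survives the contraction of splits, which excluding a subgraph does not. It would be interesting to find the list of unavoidable subgraphs that extends Theorem~\ref{thm:strips} to median graphs containing cubes.

\begin{thebibliography}{99}

\bibitem{Ag} A.~A. Ageev, A triangle-free circle graph with chromatic number 5, \emph{Discrete Math.} 152 (1996), 295--298.

\bibitem{BCE} H.-J. Bandelt, V. Chepoi, and D. Eppstein, Combinatorics and geometry of finite and infinite squaregraphs, \emph{SIAM J. Discrete Math.} 24 (2010), 1399--1440. Theorem numbers refer to arXiv:0905.4537.

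\bibitem{BCE2} H.-J. Bandelt, V. Chepoi, and D. Eppstein, Ramified rectilinear polygons: coordinatization by dendrons, arXiv:1005.1721.

\bibitem{BV} H.-J. Bandelt and M. van de Vel, Embedding topological median algebras in products of dendrons, \emph{Proc. London Math. Soc.} 58 (1989), 439--453.

\bibitem{BC} J.-P. Barth\'elemy and J. Constantin, Median graphs, parallelism and posets, \emph{Discrete Math.} 111 (1993), 49--63.

\bibitem{BE} N.~G. de Bruijn and P. Erd\H os, A colour problem for infinite graphs and a problem in the theory of relations, \emph{Indag. Math.} 13 (1951).

\bibitem{Bu} J.~P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

\bibitem{CH} V. Chepoi and M.~F. Hagen, On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes, \emph{J. Combin. Theory Ser. B} 103 (2013), 428--467; arXiv:1107.0863.

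\bibitem{CH2} V. Chepoi and M.~F. Hagen, Corrigendum to \cite{CH}, 2026, as cited in \cite{DP}.

\bibitem{CV} R. Cole and U. Vishkin, Deterministic coin tossing with applications to optimal parallel list ranking, \emph{Inform. and Control} 70 (1986), 32--53.

\bibitem{DP} J. Davies and H. Petyt, CAT(0) square complexes that do not embed into finite products of trees, arXiv:2609.17285.

\bibitem{EH} P. Erd\H os and A. Hajnal, On chromatic number of infinite graphs, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 83--98.

\bibitem{Gy} A. Gy\'arf\'as, On the chromatic number of multiple interval graphs and overlap graphs, \emph{Discrete Math.} 55 (1985), 161--166.

\bibitem{Ha} F. Haglund, \emph{Aspects combinatoires de la th\'eorie g\'eom\'etrique des groupes}, Habilitation, Universit\'e Paris-Sud, 2008.

\bibitem{Ko} A.~V. Kostochka, Upper bounds on the chromatic number of graphs (in Russian), \emph{Trudy Inst. Mat. (Novosibirsk)} 10 (1988), 204--226.

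\bibitem{SMSH} C.~R. Seemann, V. Moulton, P.~F. Stadler, and M. Hellmuth, Planar median graphs and cubesquare-graphs, arXiv:2110.09346.

\bibitem{Wa} K. Wagner, Beweis einer Abschw\"achung der Hadwiger-Vermutung, \emph{Math. Ann.} 153 (1964), 139--141.

\end{thebibliography}

\end{document}
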